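\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\pbar}{\bar{\partial}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Hc}{H^\infty_c(\mathcal{A})}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Stabilization in Operator-Valued $H^\infty$}
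\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Treil's theorem on the stable rank of $H^\infty$ to operator-valued functions. Let $\A$ be a von Neumann algebra, and let $\Hc$ be the algebra of analytic functions $\D\to\A$ with relatively compact range. Take $F_1,F_2\in\Hc$, and suppose that for each $z\in\D$ there is $h_z\in\A$ such that
$$
\sup_{z\in\D}\left(\norm{h_z}+\norm{(F_1(z)+h_zF_2(z))^{-1}}\right)<\infty.
$$
We show that there are $G_1,G_1^{-1},G_2\in\Hc$ with
$$
G_1(z)F_1(z)+G_2(z)F_2(z)=1\quad\forall z\in\D.
$$
We also find all unital $C^*$-algebras $\A$ for which $\Hc$ has Bass stable rank one: $\A$ must have stable rank one, and $K_1$ must vanish on its closed ideals. For real symmetric data we identify the one further obstruction, which lies on the real diameter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
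\begin{list}{}{\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{62pt}\renewcommand{\makelabel}[1]{#1\hfill}}
\item[$\D$] the open unit disc;
\item[$H^\infty$] the bounded scalar analytic functions on $\D$;
\item[$M$] the maximal ideal space of $H^\infty$;
\item[$\beta\D$] the Stone--\v{C}ech compactification of $\D$;
\item[$\A$] a unital $C^*$-algebra;
\item[$\Hc$] the analytic functions $\D\to\A$ whose range is relatively compact in norm;
\item[$A(\D,\A)$] the continuous functions $\overline{\D}\to\A$ that are analytic in $\D$;
\item[$U_h$] the function $F_1+hF_2$;
\item[$\check H^p$, $\check H^p_c$] sheaf (\v{C}ech) cohomology and its compactly supported version, with coefficients in $\Z$ unless others are shown.
\end{list}

\setcounter{section}{-1}
\section{Introduction and Main Results}
\label{intro}

A pair $(a_1,a_2)$ in a unital ring $R$ is \textit{unimodular} if $Ra_1+Ra_2=R$. It is \textit{reducible} if $a_1+ha_2$ is invertible for some $h\in R$. The ring has \textit{Bass stable rank one} when all of its unimodular pairs are reducible. For a $C^*$-algebra this is the same as density of the invertible elements, see Herman and Vaserstein \cite{HV}. In the non-unital case the term refers to the unitization.

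Jones, Marshall and Wolff \cite{JMW} proved that the disc algebra has stable rank one. The corresponding result for $H^\infty$ is much deeper, and it strengthens Carleson's Corona Theorem for two functions.

\begin{thm}[S. Treil, \cite{TreilStable}]
\label{treil}
If $f_1,f_2\in H^\infty$ and $\abs{f_1}+\abs{f_2}\geq\delta>0$ in $\D$, then the equation $g_1f_1+g_2f_2=1$ has a solution with $g_1,g_1^{-1},g_2\in H^\infty$.
\end{thm}

In Control Theory this says that a stabilizable plant $f_2/f_1$ can be stabilized by a controller which is itself stable. Stable rank one passes to matrix rings \cite{Vas}, so the same is true for plants with finitely many inputs and outputs, see Quadrat \cite{Q}. Wick \cite{Wick} treated scalar functions with real coefficients, where a sign condition on $(-1,1)$ has to be added. Brudnyi \cite{BrStable} extended Theorem \ref{treil} to coverings of finite bordered Riemann surfaces.

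The question studied here is what becomes of Theorem \ref{treil} when the values are operators. The passage to $n\times n$ matrices is an induction on $n$, and it gives no information in infinite dimensions. Some restriction on the data is needed as well, because the Corona Theorem is false for general bounded operator-valued functions (see Remark \ref{sharp}). Brudnyi \cite{BrBanach,BrNagy} showed that it is true for functions with relatively compact range, so the natural setting is $\Hc$. His results provide a left inverse $(G_1,G_2)$ of the data. To our knowledge, it has remained undecided whether $G_1$ can be taken invertible, even for polynomials with coefficients in a finite von Neumann algebra.

There is an evident necessary condition. If $G_1F_1+G_2F_2=1$ with $G_1$ invertible, then $h_z=G_1(z)^{-1}G_2(z)$ satisfies
\begin{equation}
\label{pointwise}
\norm{h_z}\leq C,\qquad \norm{(F_1(z)+h_zF_2(z))^{-1}}\leq C\qquad\forall z\in\D.
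\end{equation}
Our main result is that this condition is sufficient, with no assumption on how $h_z$ depends on $z$. As in Antoine, Bosa, Perera and Petzka \cite{ABPP}, we say that $\A$ has \textit{no $K_1$-obstructions} if it has stable rank one and $K_1(I)=0$ for every ideal $I\subset\A$. Unless called left ideals, all ideals are closed and two-sided.

\begin{thm}
\label{main}
Let $\A$ be a von Neumann algebra, or a unital $C^*$-algebra with no $K_1$-obstructions. Let $F_1,F_2\in\Hc$, and suppose that there are elements $h_z\in\A$ satisfying \eqref{pointwise}. Then there exist $G_1,G_1^{-1},G_2\in\Hc$ with
$$
G_1(z)F_1(z)+G_2(z)F_2(z)=1\quad\forall z\in\D.
$$
\end{thm}

The theorem covers the algebra of all bounded operators on a Hilbert space. Its hypothesis is often a consequence of the Corona condition
\begin{equation}
\label{corona}
\norm{F_j(z)}\leq1,\qquad F_1(z)^*F_1(z)+F_2(z)^*F_2(z)\geq\delta^2\qquad\forall z\in\D.
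\end{equation}
Indeed, suppose that each $F_1(z)$ is a limit of invertible elements. Choose an invertible contraction $a=u\abs a$ within $\delta^2/8$ of $F_1(z)$, and put $h_z=uF_2(z)^*$. Since $\abs{a}+F_2(z)^*F_2(z)\geq3\delta^2/4$, the inverse of $F_1(z)+h_zF_2(z)$ has norm at most $2/\delta^2$. This leads to a complete answer to the question of stable rank one.

\begin{thm}
\label{rank}
For a unital $C^*$-algebra $\A$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Hc$ has Bass stable rank one;
\item[(ii)] $A(\D,\A)$ has Bass stable rank one;
\item[(iii)] $\A$ has no $K_1$-obstructions.
\end{itemize}
\end{thm}

Condition (iii) holds for all finite von Neumann algebras and all unital AF algebras. By \cite{ABPP}, which extends work of Nagisa, Osaka and Phillips \cite{NOP}, it is equivalent to $C([0,1],\A)$ having stable rank one. So, for this property, one analytic variable has exactly the effect of one real variable. For matrices we obtain bounds that do not depend on the number of inputs and outputs.

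\begin{cor}
\label{dimfree}
For each $\delta>0$ and each modulus of continuity $\omega$ there is a constant $C(\delta,\omega)$ with the following property. Let $n\geq1$, and let $F_1,F_2\in A(\D,M_n(\C))$ satisfy \eqref{corona} and $\norm{F_j(z)-F_j(w)}\leq\omega(\abs{z-w})$. Then $G_1F_1+G_2F_2=1$ has an analytic solution with
$$
\norm{G_1}_\infty,\ \norm{G_1^{-1}}_\infty,\ \norm{G_2}_\infty\leq C(\delta,\omega).
$$
\end{cor}

We turn to real coefficients. A \textit{conjugation} on $\A$ is a conjugate-linear $*$-automorphism $a\mapsto\bar a$ of order two. A function is \textit{real symmetric} if $F(\bar z)=\overline{F(z)}$. We assume that every ideal of $\A$ is invariant under the conjugation. This is so for simple algebras, for the algebra of all operators on a Hilbert space, and for products of matrix algebras with entrywise conjugation.

\begin{thm}
\label{real}
In the setting of Theorem \ref{main}, let $\A$ carry a conjugation that leaves every ideal invariant, and let $F_1,F_2$ be real symmetric. Then $G_1,G_2$ can be chosen real symmetric if and only if, for $-1<z<1$, the elements $h_z$ in \eqref{pointwise} can be chosen so that $\overline{h_z}=h_z$ and the map $z\mapsto h_z$ has relatively compact range and is uniformly continuous in the hyperbolic metric.
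\end{thm}

For $\A=\C$ this amounts to the condition of \cite{Wick} that $F_1$ keep one sign at the real points where $\abs{F_2}$ is small. Under that condition one takes $h=\pm\lambda F_2$ with $\lambda$ large.

\begin{rem}
\label{sharp}
Compactness of the range cannot be dropped from Theorem \ref{main}, nor can $\omega$ be dropped from Corollary \ref{dimfree}. For fixed $\delta<1/3$, Treil \cite{TreilLower} constructed analytic $(n+1)\times n$ matrices $F$ with $\delta^2\leq F^*F\leq1$ for which the least norm of an analytic left inverse tends to infinity with $n$. Pad each of them with zero rows and split it into two square blocks. Together they form bounded data with values in $\prod_nM_n(\C)$ that satisfy \eqref{pointwise} and are not unimodular.

We do not decide whether every \textit{unimodular} pair of arbitrary bounded analytic functions with values in a finite von Neumann algebra is reducible. Our method also gives no explicit value for $C(\delta,\omega)$.
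\end{rem}

\section{Idea of the Proof}
\label{idea}

We look for $h\in\Hc$ such that $U_h=F_1+hF_2$ is invertible, and then set $G_1=U_h^{-1}$ and $G_2=U_h^{-1}h$. After rescaling, $\norm{F_2}_\infty\leq1$. The plan is to find a solution that is only continuous, and to make it analytic by solving $\pbar$-equations.

By the Corona Theorem, $\D$ is dense in $M$. Every $F\in\Hc$ extends continuously to $M$, because each $\ell\circ F$ with $\ell\in\A^*$ does, and the weak and norm topologies agree on compact sets. Put
$$
\Omega_x:=\{a\in\A:F_1(x)+aF_2(x)\text{ is invertible}\},\qquad x\in M.
$$
Condition \eqref{pointwise} implies that $\Omega_x\neq\emptyset$, since $h_z\in\Omega_x$ when $z$ is close enough to $x$.

For the real case we need the homeomorphism $\sigma$ of $M$ that extends $z\mapsto\bar z$, and the bounded harmonic function
$$
\rho(z):=\arg\frac{1+z}{1-z}.
$$
This function is the logarithm of the modulus of an invertible element of $H^\infty$, so it extends continuously to $M$, and $\rho\circ\sigma=-\rho$. Let $L:=\{x\in M:\rho(x)=0\}$. If a net in $\D$ converges to $x\in L$, then its hyperbolic distance to $(-1,1)$ tends to zero. By the Schwarz--Pick lemma, the nearest real points converge to $x$ as well. Thus $L$ is both the closure of $(-1,1)$ and the fixed point set of $\sigma$. A function $h$ on $M$ is called real symmetric if $h\circ\sigma=\bar h$.

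The two steps of the proof are the following propositions.

\begin{prop}
\label{oka}
Let $F_1,F_2\in\Hc$. Suppose that there is a continuous $h:M\to\A$ with $h(x)\in\Omega_x$ for all $x$. Then $(F_1,F_2)$ is reducible in $\Hc$. If $F_1,F_2$ and $h$ are real symmetric, then the reducing function can be taken real symmetric.
\end{prop}

\begin{prop}
\label{top}
Under the hypotheses of Theorem \ref{main} there is a continuous $h:M\to\A$ with $h(x)\in\Omega_x$ for all $x$. Under the hypotheses of Theorem \ref{real}, including the condition on $(-1,1)$, it can be taken real symmetric.
\end{prop}

Proposition \ref{oka} is an Oka principle. Brudnyi \cite{BrOka} has proved such a principle for principal bundles over $M$. The sets $\Omega_x$ do not form a bundle, since their homotopy type changes with $F_2(x)$, and so we give a direct proof in Sections \ref{dbar} and \ref{construction}.

Proposition \ref{top} is proved in Section \ref{verification}. Each $\Omega_x$ is connected, and its fundamental group is $K_0$ of the ideal generated by $F_2(x)$. Since $M$ has dimension two, the only obstruction is a kind of winding number with values in these groups. We split it into scalar winding numbers, each carried by a set $\{\abs{\ell\circ F_2}>1\}$. These vanish by Su\'arez's refinement of Theorem \ref{treil}.

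Theorem \ref{main} and the sufficiency in Theorem \ref{real} follow at once from the two propositions. For the necessity in Theorem \ref{real}, restrict $G_1^{-1}G_2$ to $(-1,1)$. The remaining results are deduced as follows.

\begin{proof}[Proof of Theorem \ref{rank}]
(iii)$\Rightarrow$(i). After rescaling, a unimodular pair satisfies \eqref{corona}. The invertible elements are dense in $\A$, so \eqref{pointwise} holds and Theorem \ref{main} applies.

(i)$\Rightarrow$(ii). Suppose that $h\in\Hc$ reduces a pair from $A(\D,\A)$. As $r\to1$, the function $F_1(z)+h(rz)F_2(z)-U_h(rz)$ tends to zero uniformly. Hence $h(rz)$ reduces the pair in $A(\D,\A)$ for $r$ near $1$.

(ii)$\Rightarrow$(iii). Applying (ii) to constant pairs shows that $\A$ has stable rank one. Let $I$ be an ideal, and let $c\in I$ be such that $1+c$ is invertible. The pair $F_1=1+zc$, $F_2=z(1-z)c$ is unimodular, because
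$$
(1+(1-z)c)F_1-cF_2=1+c.
$$
If $h$ reduces it, then $U_h(z)$, $0\leq z\leq1$, is a path of invertible elements of $1+I$ from $1$ to $1+c$. By Theorem \ref{cstar}(a),(b) below, $K_1(I)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dimfree}]
If the corollary fails, there is a sequence of pairs, of sizes $n_k$, which satisfy the hypotheses and whose best constants tend to infinity. They have a common modulus of continuity, so they form a single pair in $A(\D,\A)$, where $\A=\prod_kM_{n_k}(\C)$ is a finite von Neumann algebra. This pair satisfies \eqref{corona}, and hence \eqref{pointwise}. The coordinates of the solution given by Theorem \ref{main} are uniformly bounded, which is a contradiction.
\end{proof}

\section{\texorpdfstring{Solutions to the $\pbar$-Equation with Relatively Compact Range}{Solutions to the d-bar Equation with Relatively Compact Range}}
\label{dbar}

A positive measure $\mu$ on $\D$ is a Carleson measure if and only if
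$$
\sup_{\zeta\in\D}\int\frac{1-\abs\zeta^2}{\abs{1-\bar w\zeta}^2}\,d\mu(w)<\infty.
$$
We need cutoff functions whose gradients are Carleson measures. They come from the following approximation theorem.

\begin{thm}[{\cite[Chapter VIII, Theorem 6.1]{Garnett}}]
\label{garnett}
Let $\phi$ be a bounded real harmonic function on $\D$, and let $\epsilon>0$. There is a smooth real function $\varphi$ such that $\abs{\phi-\varphi}<\epsilon$ and $\abs{\nabla\varphi}\,dxdy$ is a Carleson measure.
\end{thm}

\begin{lm}
\label{cutoff}
Let $\phi$ be a bounded real harmonic function, and let $a<b$. There is a smooth $\chi:\D\to[0,1]$ such that
\begin{itemize}
\item[(i)] $\chi=0$ on $\{\phi\leq a\}$ and $\chi=1$ on $\{\phi\geq b\}$;
\item[(ii)] $\abs{\nabla\chi}\,dxdy$ is a Carleson measure;
\item[(iii)] $\abs{\nabla\chi(z)}\leq C/(1-\abs z)$.
\end{itemize}
\end{lm}

\begin{proof}
Take $\varphi$ from Theorem \ref{garnett} with $\epsilon=(b-a)/3$. Let $\psi(z)$ be the invariant average of $\varphi$ against a fixed smooth radial weight, supported in the hyperbolic unit disc $B(z)$ about $z$. This averaging leaves $\phi$ unchanged, so $\abs{\phi-\psi}\leq\epsilon$. Differentiating the weight and using Poincar\'e's inequality, we get
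$$
\abs{\nabla\psi(z)}\leq\frac{C}{1-\abs z}\inf_{c\in\R}\frac1{\abs{B(z)}}\int_{B(z)}\abs{\varphi-c}\leq\frac{C}{\abs{B(z)}}\int_{B(z)}\abs{\nabla\varphi}.
$$
The first inequality gives (iii) for $\psi$. The second, with Fubini's theorem, gives (ii). Now compose $\psi$ with a smooth monotone function that equals $0$ up to $a+\epsilon$ and $1$ from $b-\epsilon$ on.
\end{proof}

We solve the $\pbar$-equation by the formula of Jones \cite{Jones}. Once $\chi$ is fixed, this formula is a linear operator with a scalar kernel, so it applies to vector-valued data.

\begin{lm}
\label{jones}
Let $\chi$ be as in Lemma \ref{cutoff}, and let $\mathcal B$ be a Banach space. On the space of continuous functions $f:\D\to\mathcal B$ with relatively compact range there is a linear operator $S_\chi$, given by a scalar kernel, such that $\pbar S_\chi f=f\,\pbar\chi$ in the sense of distributions and
$$
\norm{S_\chi f}_\infty\leq C_\chi\sup\{\norm{f(z)}:\nabla\chi(z)\neq0\}.
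$$
\end{lm}

\begin{proof}
Let $d\mu=\abs{\pbar\chi}\,dxdy$, and put
$$
k(z,\zeta):=\frac1\pi\,\frac{1-\abs\zeta^2}{(z-\zeta)(1-\bar\zeta z)}\exp\int_{\abs w\geq\abs\zeta}\left(\frac{1+\bar w\zeta}{1-\bar w\zeta}-\frac{1+\bar wz}{1-\bar wz}\right)d\mu(w).
$$
Define $S_\chi f(z)$ as the area integral of $k(z,\zeta)f(\zeta)\pbar\chi(\zeta)$. For $\abs w\geq\abs\zeta$ we have
$$
\re\frac{1+\bar w\zeta}{1-\bar w\zeta}\leq\frac{2(1-\abs\zeta^2)}{\abs{1-\bar w\zeta}^2},\qquad
\re\frac{1+\bar wz}{1-\bar wz}\geq\frac{1-\abs w^2}{\abs{1-\bar wz}^2}.
$$
Set $d\nu_z(w)=(1-\abs w^2)\abs{1-\bar wz}^{-2}d\mu(w)$. Since $\mu$ is a Carleson measure,
$$
\abs{k(z,\zeta)}\,d\mu(\zeta)\leq C\left|\frac{1-\bar\zeta z}{z-\zeta}\right|e^{-\nu_z\{\abs w\geq\abs\zeta\}}\,d\nu_z(\zeta).
$$
The integral over the set where $\abs{z-\zeta}\geq\frac12\abs{1-\bar\zeta z}$ is at most $2C\int_0^\infty e^{-t}dt$. By Lemma \ref{cutoff}(iii), the integral over the remaining disc is also bounded independently of $z$. Thus $\int\abs{k(z,\zeta)}\,d\mu(\zeta)\leq C_\chi$.

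This proves the estimate. It also shows that $S_\chi f$ takes values in $C_\chi$ times the closed absolutely convex hull of the range of $f$, which is compact. Finally, $k(z,\zeta)-\frac1{\pi(z-\zeta)}$ is analytic in $z$, and it is bounded on compact sets uniformly in $\zeta$. So $S_\chi f$ differs by an analytic function from the Cauchy transform of $f\,\pbar\chi$. It is therefore continuous and solves the equation.
\end{proof}

\begin{rem}
\label{symm}
For real data we symmetrize the solution, as in \cite{Wick}. If $\phi(\bar z)=\phi(z)$, replace $\chi$ by $\frac12(\chi(z)+\chi(\bar z))$. Then replace $k$ by $\frac12(k(z,\zeta)+\overline{k(\bar z,\bar\zeta)})$. Both lemmas remain true, and $S_\chi$ now takes real symmetric functions to real symmetric functions.
\end{rem}

\section{Main Construction}
\label{construction}

In this section we prove Proposition \ref{oka}. The method is the approximation and gluing scheme of Cartan, Grauert and Gromov (see \cite{Gromov}), carried out across the level sets of bounded harmonic functions.

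We will need an auxiliary parameter $t$, ranging over a compact Hausdorff space $T$. Put $Y:=\beta\D\times T$. A continuous function $Y\to\A$ is the same thing as a continuous function $\D\to C(T,\A)$ with relatively compact range. So $S_\chi$ acts on $C(Y,\A)$. We regard $F_1$, $F_2$ and all bounded continuous scalar functions on $\D$ as functions on $Y$. By the vector-valued Tietze theorem, a continuous $\A$-valued function on a closed subset of $Y$ extends to $Y$ with the same bound.

For a closed set $E\subset Y$, let $\Hol(E)$ be the space of continuous functions $E\to\A$ that are analytic in $z$ on the interior of $E\cap(\D\times T)$. A \textit{solution on $E$} is a function $h\in\Hol(E)$ such that $U_h$ is invertible at every point of $E$. By compactness, $U_h^{-1}$ is then bounded. Our goal is a solution on $\beta\D$, with $T$ a single point.

\subsection{Moves}

For any $h$ and $y$ we have the identity
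\begin{equation}
\label{action}
U_{h+U_hy}=U_h(1+yF_2).
\end{equation}
Given $y\in\Hol(E)$, define
$$
h\cdot y:=h+U_h\sum_{n\geq1}\frac{(yF_2)^{n-1}y}{n!}.
$$
By \eqref{action}, $U_{h\cdot y}=U_he^{yF_2}$. So $h\cdot y$ is a solution whenever $h$ is, however large $y$ may be. We say that it is obtained from $h$ by a \textit{move}. If $w\in\Hol(E)$ and $\norm w\leq1/2$, then the power series for the logarithm gives
\begin{equation}
\label{log}
h+U_hw=h\cdot y,\qquad\text{where }y=\sum_{n\geq1}\frac{(-wF_2)^{n-1}w}{n}.
\end{equation}
In particular, a solution $h'$ with $\norm{U_h^{-1}(h'-h)}\leq1/2$ is obtained from $h$ by one move.

\subsection{Approximation and Gluing}

Fix a closed set $E\subset Y$ and a nonconstant harmonic function $\phi:\D\to[-1,1]$. Write
$$
E[a,b]:=E\cap\{a\leq\phi\leq b\}.
$$

\begin{lm}
\label{runge}
Let $a<b<c$. Every $y\in\Hol(E[a,c])$ is a uniform limit on $E[a,b]$ of functions from $\Hol(E[a,\infty])$.
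\end{lm}

\begin{proof}
Choose $b<b'<c'<c$, and take $\chi$ from Lemma \ref{cutoff} for the levels $b',c'$. Let $q$ be the invertible function in $H^\infty$ with $\abs q=e^\phi$ and $q(0)>0$. Extend $y$ continuously to $Y$ and put
$$
y_n:=(1-\chi)y+q^nS_\chi(q^{-n}y).
$$
In the interior of $E[a,\infty]$ we have $\pbar y_n=-y\,\pbar\chi+y\,\pbar\chi=0$. By Weyl's lemma, $y_n\in\Hol(E[a,\infty])$. On $E[a,b]$ we have $\chi=0$, and so
$$
\norm{y_n-y}\leq C_\chi\norm y_\infty e^{n(b-b')}\to0.\qedhere
$$
\end{proof}

\begin{lm}
\label{glue}
Let $a<b<c$, and let $h$ be a solution on $E[-\infty,b]$. There is $\epsilon>0$ with the following property. If $h'$ is a solution on $E[a,c]$ and $\norm{h'-h}<\epsilon$ on $E[a,b]$, then there is a solution on $E[-\infty,c]$ whose restriction to $E[b,c]$ is obtained from $h'$ by one move.
\end{lm}

\begin{proof}
Take $\chi$ from Lemma \ref{cutoff} for two levels strictly between $a$ and $b$. Set $v:=(1-\chi)h+\chi h'$ on $E[-\infty,c]$. If $\epsilon$ is small, then $U_v$ is invertible everywhere, and on $E[a,b]$ its inverse has norm at most $2\norm{U_h^{-1}}_\infty$. Define
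$$
f:=U_v^{-1}(h'-h)\quad\text{on }E[a,b],
$$
and extend $f$ to $Y$ with $\norm f_\infty\leq2\epsilon\norm{U_h^{-1}}_\infty$. Then $\pbar v=U_vf\,\pbar\chi$ in the interior of $E[-\infty,c]$.

Choose $\epsilon$ so small that $C_\chi\norm f_\infty\leq1/3$. By the contraction principle, the equation
$$
w=-S_\chi\bigl(f(1+F_2w)\bigr)
$$
is satisfied by some $w\in C(Y,\A)$ with $\norm w_\infty\leq1/2$. Put $h'':=v+U_vw$. In the interior of $E[-\infty,c]$,
$$
\pbar h''=\pbar v\,(1+F_2w)+U_v\,\pbar w=0.
$$
Also, $U_{h''}=U_v(1+wF_2)$ is invertible. So $h''$ is a solution. On $E[b,c]$ we have $v=h'$, and $w$ is analytic in the interior of this set. Hence \eqref{log} applies there.
\end{proof}

\subsection{Removing One Parameter}

\begin{lm}
\label{remove}
Let $r>0$. Suppose that, with parameter space $T\times[-1,1]$, there is a solution $h$ on
$$
\{(\xi,s)\in E\times[-1,1]:\abs{\phi(\xi)-s}\leq r\}.
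$$
Then there is a solution on $E$.
\end{lm}

\begin{proof}
Choose $-1=s_0<\dots<s_m=1$ with gaps less than $r/2$. The function $h_k:=h(\cdot,s_k)$ is a solution on $E[s_k-r,s_k+r]$. By compactness we can make the gaps so small that
$$
\norm{U_{h_{k+1}}^{-1}(h_k-h_{k+1})}\leq1/2
$$
wherever both functions are defined. On that set, $h_k$ is obtained from $h_{k+1}$ by one move.

We construct by induction solutions $v_k$ on $E[-\infty,s_k+r/2]$ such that, on $E[s_k,s_k+r/2]$, the function $v_k$ is obtained from $h_k$ by finitely many moves. Since $\phi\geq-1$, we may take $v_0=h_0$.

Suppose that $v_k=(\cdots(h_k\cdot y_1)\cdots)\cdot y_p$ on $E[s_k,s_k+r/2]$. By Lemma \ref{runge}, approximate each $y_j$ on $E[s_k,s_{k+1}]$ by a function $y_j'\in\Hol(E[s_k,\infty])$. Then
$$
h':=(\cdots(h_k\cdot y_1')\cdots)\cdot y_p'
$$
is a solution on $E[s_k,s_{k+1}+r/2]$. On $E[s_k,s_{k+1}]$ it is as close to $v_k$ as we wish. Apply Lemma \ref{glue} to $v_k$ and $h'$, with $a=s_k$, $b=s_{k+1}$ and $c=s_{k+1}+r/2$, and call the result $v_{k+1}$. On $E[b,c]$, moves lead from $h_{k+1}$ to $h_k$, then to $h'$, and then to $v_{k+1}$. This completes the induction. Since $\phi\leq1$, the function $v_m$ is a solution on $E$.
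\end{proof}

\subsection{Proof of Proposition \ref{oka}}

Let $h:M\to\A$ be continuous with $h(x)\in\Omega_x$. By compactness there is $\gamma>0$ such that each $\Omega_x$ contains the ball of radius $\gamma$ about $h(x)$.

The real parts of $H^\infty$ functions separate the points of $M$. By the Stone--Weierstrass theorem, there are nonconstant real parts $\phi_1,\dots,\phi_N$ with values in $[-1,1]$, and a polynomial $P$ with coefficients in $\A$, such that
$$
\norm{h-P\circ\Phi}_\infty<\gamma/2,\qquad\Phi:=(\phi_1,\dots,\phi_N).
$$
We pull functions back along the natural map $\beta\D\to M$. For $0\leq j\leq N$ set
$$
E_j:=\{(x,t)\in\beta\D\times[-1,1]^j:\abs{\phi_i(x)-t_i}\leq r\text{ for }i\leq j\}.
$$
If $r$ is small, then $(x,t)\mapsto P(t)$ is a solution on $E_N$. It is analytic in $z$ because it does not depend on $z$. By Lemma \ref{remove}, a solution on $E_j$ yields a solution on $E_{j-1}$. After $N$ steps we have a solution on $E_0=\beta\D$, as required.

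Now let $F_1,F_2$ and $h$ be real symmetric. Write
$$
h=h^{(1)}+i\,(\sgn\rho)\,h^{(2)},\qquad h^{(1)}:=\frac{h+\bar h}2,\quad h^{(2)}:=(\sgn\rho)\frac{h-\bar h}{2i}.
$$
Since $h=\bar h$ on $L$, both $h^{(j)}$ are continuous. They are $\sigma$-invariant, and their values are fixed by the conjugation. After a small change in $h$ we may assume that $h^{(2)}=0$ near $L$.

For real symmetric $f\in H^\infty$ we have $2\re f(x)=f(x)+f(\sigma x)$. These functions $f$ span $H^\infty$ over $\C$, and distinct characters are linearly independent. So their real parts are $\sigma$-invariant and separate the orbits of $\sigma$. We can therefore choose $\Phi$ from among these real parts so that
\begin{itemize}
\item[(a)] each $h^{(j)}$ is uniformly close to $P_j\circ\Phi$, where $P_j$ is a polynomial whose coefficients are fixed by the conjugation;
\item[(b)] $\Phi(L)$ and $\Phi(\supp h^{(2)})$ are disjoint.
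\end{itemize}
Let $\theta:[-1,1]^N\to[0,1]$ be continuous, equal to $1$ on $\Phi(\supp h^{(2)})$ and to $0$ near $\Phi(L)$. For small $r$ the function
$$
(x,t)\mapsto P_1(t)+i\,\sgn\rho(x)\,\theta(t)P_2(t)
$$
is continuous on $E_N$ and locally constant in $z$, because $\theta(t)$ vanishes near every point of $E_N$ at which $\rho(x)=0$. It is close to $h(x)$, so it is a solution on $E_N$, and it is real symmetric in $z$ for each $t$.

The proofs of Lemmas \ref{runge}--\ref{remove} preserve this symmetry. Indeed, the sets $E_j$ are symmetric, $q$ is real symmetric, the Tietze extensions can be averaged with their reflections, and $S_\chi$ can be taken as in Remark \ref{symm}. This proves Proposition \ref{oka}.\qed

\section{Verification that a Continuous Solution Exists}
\label{verification}

It remains to prove Proposition \ref{top}.

\subsection{The Solutions at One Point}

For a closed subalgebra $B$ of a unital $C^*$-algebra, let $\G(B):=\{b\in B:1+b\text{ is invertible}\}$, with base point $0$. If $B$ is a $C^*$-algebra, there are natural maps
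\begin{equation}
\label{kmaps}
\pi_0\G(B)\to K_1(B),\qquad\pi_1\G(B)\to K_1\bigl(C_0((0,1),B)\bigr)\cong K_0(B).
\end{equation}
We use the following known facts.

\begin{thm}
\label{cstar}
\mbox{}
\begin{itemize}
\item[(a)] Stable rank one passes to hereditary $C^*$-subalgebras \cite{BP}.
\item[(b)] If $B$ has stable rank one, then $\pi_0\G(B)\to K_1(B)$ is bijective \cite[Theorem 2.10]{Rieffel}.
\item[(c)] If $\A$ has no $K_1$-obstructions, then $C([0,1],\A)$ has stable rank one \cite{ABPP}.
\item[(d)] The inclusion of $\overline{d^*\A d}$ in the ideal generated by $d$ induces isomorphisms on $K_0$ and $K_1$ \cite{Brown}.
\item[(e)] The invertible group of a properly infinite von Neumann algebra is contractible \cite{BW}.
\end{itemize}
\end{thm}

In (d), the non-separable case follows from the separable one by continuity of $K$-theory.

In both cases of Theorem \ref{main} we have
\begin{equation}
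\label{k1}
K_1(I)=0\quad\text{for every ideal }I\subset\A.
\end{equation}
For a von Neumann algebra this holds because $I$ is the closure of the directed union of the von Neumann algebras $p\A p$, where $p$ runs over the projections in $I$. In particular, a finite von Neumann algebra has no $K_1$-obstructions.

\begin{lm}
\label{fiber}
Let $\A$ be as in Theorem \ref{main}, let $d\in\A$, and let $J$ be the ideal generated by $d$. Then
$$
\Gamma:=\{y\in\A:1+yd\text{ is invertible}\}
$$
is connected, and $y\mapsto yd$ induces an isomorphism $\pi_1(\Gamma)\to K_0(J)$.
\end{lm}

\begin{proof}
Let $\Lambda$ be the left ideal $\overline{\A d}$, and let $B:=\Lambda\cap\Lambda^*=\overline{d^*\A d}$. We first show that the maps $\Gamma\to\G(\Lambda)$ and $\G(B)\to\G(\Lambda)$ are weak homotopy equivalences.

The linear map $y\mapsto yd$ has dense range in $\Lambda$, and $\Gamma$ is the preimage of the open set $\G(\Lambda)$. Consider a map of a ball into $\G(\Lambda)$, with a lift to $\Gamma$ on the boundary sphere. Using a partition of unity, we can extend the lift to the ball so that its image is uniformly close to the given map. The straight line homotopy between the two stays in $\G(\Lambda)$. This deals with the first map.

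Next let $Q\subset\G(\Lambda)$ be compact. Choose $e$ from an approximate unit of $B$ so that $\norm{be-b}$ is uniformly small for $b\in Q$. For $0\leq s\leq1$ the element $1+b(1-s+se)$ is invertible, and hence so is $1+(1-s+se)b$. The homotopy $b\mapsto(1-s+se)b$ carries $Q$ into $\G(B)$ and keeps $Q\cap B$ inside $\G(B)$. This deals with the second map.

By Theorem \ref{cstar}(d) and \eqref{k1}, it now suffices to show that both maps in \eqref{kmaps} are bijective. If $\A$ has no $K_1$-obstructions, then $B$ and $C_0((0,1),B)$ have stable rank one by (a) and (c), and we apply (b) to each.

If $\A$ is a von Neumann algebra, then $B$ is the inductive limit of the algebras $p_n\A p_n$, where $p_n$ is the spectral projection of $\abs d$ for $(1/n,\infty)$. All four functors in \eqref{kmaps} commute with inductive limits. Each $p_n\A p_n$ is the direct sum of a finite and a properly infinite algebra. The finite summand is covered by the previous case. For the other summand all four groups vanish, by (e) applied to it and to its matrix algebras.
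\end{proof}

\subsection{The Obstruction}

The next lemma is classical obstruction theory, written in \v{C}ech form so that no local triviality is needed. For related selection theorems with highly connected fibers, see Uspenskij \cite{Usp}.

Let $X$ be a compact Hausdorff space, and let $\Omega\subset X\times\A$ be open, with fibers $\Omega_x$. For open $V\subset X$ put $\Omega_V:=\bigcap_{x\in\overline V}\Omega_x$. Every compact subset of $\Omega_x$ lies in $\Omega_V$ for some neighborhood $V$ of $x$. Hence the presheaf $V\mapsto H_1(\Omega_V;\Z)$ generates a sheaf $\F$ with stalks $\F_x=H_1(\Omega_x;\Z)$.

We use standard properties of sheaf cohomology on compact spaces, for which see \cite{Bredon}. In particular, $\check H^p(X,\F)$ is the \v{C}ech cohomology of the presheaf. Cohomology commutes with direct sums of sheaves, and it vanishes in degrees above the covering dimension.

\begin{lm}
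\label{obstruction}
Suppose that $\dim X\leq2$, and that each $\Omega_x$ is nonempty and connected with abelian fundamental group. If $\check H^2(X,\F)=0$, then there is a continuous $h:X\to\A$ with $h(x)\in\Omega_x$ for all $x$.
\end{lm}

\begin{proof}
We will refine a finite open cover $\{V_i\}$ several times, always by the following procedure. Suppose that, for each pair or triple of indices and each point $x$ of the corresponding intersection, we have chosen some path, homotopy or singular chain in $\Omega_x$. Take an open cover $\{W_i\}$ with $\overline{W_i}\subset V_i$. For each $x$ choose an index $i(x)$ and a neighborhood $N_x\subset W_{i(x)}$ such that
\begin{itemize}
\item[(a)] $N_x\subset V_i$ if $x\in\overline{W_i}$, and $N_x\cap\overline{W_i}=\emptyset$ otherwise;
\item[(b)] the finitely many objects chosen at $x$ lie in $\Omega_{N_x}$.
\end{itemize}
Keep a finite subcover. If $N_{x_0}\cap\dots\cap N_{x_p}\neq\emptyset$, then $x_0$ belongs to every $\overline{W_{i(x_j)}}$. So the object chosen at $x_0$ for the indices $i(x_0),\dots,i(x_p)$ can be used over the whole intersection. Data chosen earlier are pulled back by $x\mapsto i(x)$.

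Begin with a finite cover and points $a_i\in\Omega_{V_i}$. The fibers are path connected, so after a refinement there are paths $\gamma_{ij}$ from $a_i$ to $a_j$ in $\Omega_{V_i\cap V_j}$. The classes
$$
c_{ijk}:=[\gamma_{jk}-\gamma_{ik}+\gamma_{ij}]\in H_1(\Omega_{V_i\cap V_j\cap V_k};\Z)
$$
form a \v{C}ech cocycle. After passing to a finer cover, it is the coboundary of a cochain $b_{ij}\in H_1(\Omega_{V_i\cap V_j};\Z)$.

In each fiber, $b_{ij}$ is homologous to a loop based at $a_i$. After another refinement this is true in $\Omega_{V_i\cap V_j}$. Precede $\gamma_{ij}$ by the reverse of this loop. Then $c_{ijk}=0$. Since $\pi_1(\Omega_x)$ is abelian, each triangle $\gamma_{ij}\gamma_{jk}\gamma_{ik}^{-1}$ bounds a singular disc in each fiber over $V_i\cap V_j\cap V_k$. After one more refinement it bounds a singular disc in $\Omega_{V_i\cap V_j\cap V_k}$.

Finally, pass to a finer cover in which no four sets meet, and order its indices. The points, paths and discs with increasing indices define a continuous map $\psi$ from the nerve of the cover to $\A$. It sends the simplex with vertices $i_0,\dots,i_p$ into $\Omega_{V_{i_0}\cap\dots\cap V_{i_p}}$. Let $h$ be the composition of $\psi$ with the map from $X$ to the nerve given by a partition of unity.
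\end{proof}

\subsection{Scalar Winding Numbers}

This is the point where Theorem \ref{treil} enters, through the following results.

\begin{thm}[D. Su\'arez, \cite{Suarez}; for (c) see also \cite{NS}]
\label{suarez}
\mbox{}
\begin{itemize}
\item[(a)] The covering dimension of $M$ is two.
\item[(b)] $\check H^2(M)=0$.
\item[(c)] If $\pi:H^\infty\to\mathcal B$ is a morphism of unital Banach algebras with dense range, then the images of the invertible elements of $H^\infty$ are dense in the invertible group of $\mathcal B$.
\end{itemize}
\end{thm}

\begin{lm}
\label{scalar}
Let $g\in H^\infty$ and $O_g:=\{x\in M:\abs{g(x)}>1\}$. Then $\check H^2_c(O_g)=0$. If $g$ is real symmetric, then also $\check H^2_c(O_g\cap\{\rho>0\})=0$.
\end{lm}

\begin{proof}
Put $Z:=M\setminus O_g$. If $Z\neq\emptyset$, it is the maximal ideal space of the uniform closure of $H^\infty|_Z$. By the Arens--Royden theorem, every class in $\check H^1(Z)$ is represented by an invertible element of this algebra. By Theorem \ref{suarez}(c), it is then represented by an invertible element of $H^\infty$. So the first map in the exact sequence
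$$
\check H^1(M)\to\check H^1(Z)\to\check H^2_c(O_g)\to\check H^2(M)=0
$$
is onto, and $\check H^2_c(O_g)=0$.

Let $g$ be real symmetric, and put $O^\pm:=O_g\cap\{\pm\rho>0\}$. We have the exact sequence
$$
\check H^1_c(O_g\cap L)\to\check H^2_c(O^+)\oplus\check H^2_c(O^-)\to\check H^2_c(O_g)=0,
$$
whose maps commute with $\sigma$. Since $\sigma$ fixes $L$ pointwise, it acts trivially on the first group, and hence on the second. But it interchanges the two summands. So both are zero.
\end{proof}

Let $J_x$ denote the ideal of $\A$ generated by $F_2(x)$. Call a pair $(g,I)$ \textit{admissible} if $g\in H^\infty$, $I$ is an ideal, and $I\subset J_x$ for every $x\in O_g$.

\begin{lm}
\label{generate}
For each $x\in M$, the group $K_0(J_x)$ is generated by the images of the groups $K_0(I)$, where $(g,I)$ is admissible and $x\in O_g$. In the setting of Theorem \ref{real}, real symmetric functions $g$ suffice.
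\end{lm}

\begin{proof}
We first show that $J_x$ is the closed sum of these ideals $I$. If not, some primitive ideal $P$ contains all of them but does not contain $F_2(x)$. Choose $\ell\in\A^*$ with $\ell(P)=0$ and $\abs{\ell(F_2(x))}=2$, and put $g:=\ell\circ F_2\in H^\infty$. In the real case $P$ is invariant under the conjugation. So $\ell$ is a complex combination of two functionals that vanish on $P$ and commute with conjugation. Using a real multiple of one of these in place of $\ell$ makes $g$ real symmetric.

For each $x'$ in the compact set $\{\abs g\geq1\}$ we have $F_2(x')\notin P$. So for some $\eta>0$,
$$
e_{x'}:=\bigl(F_2(x')^*F_2(x')-\eta^2\bigr)_+\notin P.
$$
If $\norm{F_2(x'')-F_2(x')}<\eta$, then $F_2(x')$ has norm less than $\eta$ modulo $J_{x''}$, and so $e_{x'}\in J_{x''}$. Cover $\{\abs g\geq1\}$ by finitely many such neighborhoods. Let $I$ be the intersection of the ideals generated by the corresponding elements $e_{x'}$. Then $(g,I)$ is admissible and $x\in O_g$. Since $P$ is prime, $I\not\subset P$, which is a contradiction.

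For any two ideals we have, by \eqref{k1}, the Mayer--Vietoris sequence
$$
K_0(I_1)\oplus K_0(I_2)\to K_0(I_1+I_2)\to K_1(I_1\cap I_2)=0.
$$
The lemma follows by induction and the continuity of $K_0$.
\end{proof}

\subsection{Proof of Proposition \ref{top}: Complex Data}
\label{complexcase}

We apply Lemma \ref{obstruction} with $X=M$ and the sets $\Omega_x$ of Section \ref{idea}. Fix $a\in\Omega_x$. By \eqref{action}, the map $y\mapsto a+U_a(x)y$ is a homeomorphism onto $\Omega_x$ from the set $\Gamma$ of Lemma \ref{fiber}, with $d=F_2(x)$. So $\Omega_x$ is connected, its fundamental group is abelian, and there is an isomorphism
$$
\kappa_x:\F_x\to K_0(J_x).
$$
It takes a loop $(a_s)_{0\leq s\leq 1}$ to the class of the loop $U_{a_0}(x)^{-1}U_{a_s}(x)$ in $1+J_x$. This class is invariant under free homotopy, so $\kappa_x$ does not depend on the base point.

Let $(g,I)$ be admissible and let $\alpha\in K_0(I)$. We also write $\alpha$ for its images in the groups $K_0(J_x)$, $x\in O_g$. We claim that $x\mapsto\kappa_x^{-1}(\alpha)$ is a section of $\F$ over $O_g$.

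To see this, fix $x$ and a loop $(a_s)$ in $\Omega_x$ that represents $\kappa_x^{-1}(\alpha)$. For a closed neighborhood $V\subset O_g$ of $x$, put
$$
\mathcal J(V):=\{f\in C(V,\A):f(x')\in J_{x'}\text{ for all }x'\in V\}.
$$
This $C^*$-algebra contains all the functions $bF_2b'$ with $b,b'\in\A$. Hence evaluation at $x$ identifies the inductive limit of the algebras $\mathcal J(V)$ with $J_x$. For small $V$, both $\alpha$ and the loop $U_{a_0}^{-1}U_{a_s}$ define elements of $K_0(\mathcal J(V))$. These have the same image in $K_0(J_x)$, so they agree on some smaller $V$. The loop $(a_s)$ therefore represents $\kappa_{x'}^{-1}(\alpha)$ for all $x'$ near $x$, which proves the claim.

Let $\Z_{O_g}$ be the constant sheaf on $O_g$, extended by zero to $M$. Each of the sections just constructed defines a morphism $\Z_{O_g}\to\F$. By Lemma \ref{generate}, their sum
$$
\bigoplus_{(g,I,\alpha)}\Z_{O_g}\longrightarrow\F
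$$
is onto on every stalk. Call its kernel $\mathcal N$. We obtain the exact sequence
$$
\bigoplus_{(g,I,\alpha)}\check H^2_c(O_g)\to\check H^2(M,\F)\to\check H^3(M,\mathcal N).
$$
The first term vanishes by Lemma \ref{scalar}, and the last because $\dim M=2$. Thus $\check H^2(M,\F)=0$, and Lemma \ref{obstruction} gives the required function $h$.

\subsection{Proof of Proposition \ref{top}: Real Symmetric Data}

Let $z\mapsto h_z$ on $(-1,1)$ be as in Theorem \ref{real}. The map $\log\frac{1+z}{1-z}$ takes $\D$ onto a horizontal strip, and it turns $h_z$ into a uniformly continuous function on $\R$. Convolve this function with a narrow Gaussian. The result extends analytically to the strip. Its range there is relatively compact, since the $L^1$ norms of the Gaussian on horizontal lines in the strip are bounded.

We have thus found a real symmetric $v\in\Hc$ that is uniformly close to $h_z$ on $(-1,1)$. By \eqref{pointwise}, $U_v$ is invertible on $L$. Replacing $F_1$ by $U_v$, we may assume that $F_1$ is invertible on $L$.

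Now repeat the argument of Section \ref{complexcase} on $X:=\{x\in M:\rho(x)\geq0\}$, with the continuous pair $(F_1,\rho F_2)$. We have $\dim X\leq2$. Over $L$ the fibers are all of $\A$, and the stalks of $\F$ vanish. Off $L$ the fibers are nonempty, and the ideals $J_x$ are the same as before. By Lemma \ref{generate}, $\F$ is a quotient of a direct sum of sheaves $\Z_{O_g\cap\{\rho>0\}}$ with $g$ real symmetric. By the second part of Lemma \ref{scalar}, $\check H^2(X,\F)=0$.

Lemma \ref{obstruction} gives a continuous $a:X\to\A$ such that $F_1+\rho aF_2$ is invertible on $X$. The function $h:=\rho a$ vanishes on $L$. So the formula $h(\sigma x):=\overline{h(x)}$ extends it to a continuous real symmetric function on $M$, and $U_h$ is invertible everywhere. This completes the proof of Proposition \ref{top}.\qed

\end{document}
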